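\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\F{{\mathbb F}}
\def\B{{\cal B}}
\def\J{{\cal J}}
\def\N{{\cal N}}
\def\Z{{\cal Z}}
\def\GL{{\rm GL}}
\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Local finiteness of algebraically generated GI-algebras
with applications to restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jespers, Riley and Siciliano proved that the restricted enveloping
algebra of an algebraically generated restricted Lie algebra over an
infinite perfect field is locally finite if its units satisfy a group
identity. We give a short, elementary proof. It uses no Lie theory
and applies to every algebraically generated algebra over every
infinite field, and so it also answers a question of the same authors
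for these fields.
\medbreak
\noindent 2020 {\em Mathematics Subject Classification}.
16R50; 16U60; 17B35.
\end{abstract}

\section{Introduction}

Let $A$ be an associative algebra with $1$ over a field $\F$, and let
$A^\times$ be its unit group. One calls $A$ a GI-algebra if some
nontrivial element of a free group takes the value $1$ under every
substitution from $A^\times$. The algebra is algebraically generated
if it has a generating set of elements algebraic over $\F$, and
reduced if $0$ is its only nilpotent element. The symbols $\B(A)$,
$\J(A)$, $\Z(A)$ and $\N(A)$ stand for the prime radical, the Jacobson
radical, the center and the set of nilpotent elements.

Liu \cite{Liu} showed that algebraic GI-algebras are locally finite.
Jespers, Riley and Siciliano asked whether it is enough for the
generators to be algebraic \cite[Problem 1.3]{JRS}. Over infinite
fields this was known for nilpotent generators \cite{BRT} and for
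group algebras of groups generated by torsion elements \cite{DJJ}.
Their main theorem on the question treats the restricted enveloping
algebra $u(L)$ of a restricted Lie algebra $L$.

\begin{thm}[{\cite[Theorem 3.1]{JRS}}]\label{JRS}
Suppose that $\F$ is infinite and perfect of characteristic $p>0$, and
that $L$ is an algebraically generated restricted Lie algebra over
$\F$ for which $u(L)$ is a GI-algebra. Then $u(L)$ is locally finite.
\end{thm}

The proof in \cite{JRS} is the only one we know. It first identifies
$\B(u(L))$. For this it uses the structure theory of GI-algebras in
\cite{DJJ}, a separate study of finite-dimensional $L$, and a
semiprimeness criterion of Bergen and Passman. It then applies the
Poincar\'e--Birkhoff--Witt theorem to $u(L)/\B(u(L))$ and ends with
Liu's theorem. Our purpose is to show that all of this can be avoided.
We prove the following statement directly.

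\begin{thm}\label{main}
Let $A$ be an algebraically generated GI-algebra over an infinite
field. Then $A/\B(A)$ is commutative and $A$ is locally finite.
\end{thm}

The only ring theory quoted in the proof is that $\B(A)$, the
intersection of the prime ideals, is locally nilpotent
\cite[\S10]{Lam}. We make two substitutions in the group identity.
The first shows that $A/\B(A)$ is reduced. The second shows that
algebraic elements of $A/\B(A)$ are central.

The first substitution is a known device, going back to Giambruno,
Jespers and Valenti \cite{GJV} (see also \cite{GSV}). The conclusion
drawn from it, Lemma \ref{reduced}, is contained in a theorem of
Dooms, Jespers and Juriaans \cite[Theorem 1.3]{DJJ}; for prime rings
see Lee and Liu \cite{LL}. We give a short proof by a density argument.
The step that replaces the Lie theory is Lemma \ref{key}. There we
conjugate by $\lambda-a$, clear denominators, and then evaluate at $a$
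itself, as in Wedderburn's treatment of polynomials over division
rings. We have not found this lemma or Theorem \ref{main} in the
literature.

Section 2 proves Theorem \ref{main}, and Section 3 deduces Theorem
\ref{JRS}. The last section is a supplement that is not needed for
either result. In it we shorten the proofs of the characterizations
of solvable, bounded Engel and nilpotent unit groups in
\cite[Theorems 2.1 and 2.2]{JRS}.

\section{Algebraically generated GI-algebras over infinite fields}

In this section $\F$ is infinite and $A$ is an algebraically generated
GI-algebra. Indeterminates are always central. We often use two facts
about polynomials with coefficients in $\F$-vector spaces. Finitely
many nonzero polynomials have a common non-root, and a polynomial in
one variable with infinitely many roots is zero.

We begin by normalizing the group identity. Take it cyclically
reduced, and replace each variable $x_i$ by a product $x_ix_i'$ of two
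variables. After renaming the variables $x_1,\ldots,x_n$, it reads
$x_{i_1}^{\epsilon_1}\cdots x_{i_m}^{\epsilon_m}=1$, where
$\epsilon_k=\pm1$ and $i_k\ne i_{k+1}$ for all $k$, with
$i_{m+1}=i_1$. Substituting $x_i=g_iYg_i^{-1}$ and conjugating by
$g_{i_1}$ gives
\begin{equation}\label{law}
\prod_{k=1}^m Y^{\epsilon_k}\,g_{i_k}^{-1}g_{i_{k+1}}=1
\qquad\mbox{for all } Y,g_1,\ldots,g_n\in A^\times .
\end{equation}
Such products are written from left to right.

If $a\in A$ is a root of a monic polynomial $f(t)=\sum c_jt^j$ with
central coefficients, then
\begin{equation}\label{q}
f(t)=(t-a)q(t)=q(t)(t-a),\qquad
q(t)=\sum_jc_j\sum_{k+l=j-1}a^kt^l .
\end{equation}
In particular, if $a$ is algebraic then $\lambda-a$ is a unit for all
but finitely many $\lambda\in\F$.

\begin{lem}\label{generic}
Let $X$ be a finite union of proper subspaces of $A$. Then there is a
unit $g$ with $g,g^{-1}\notin X$. There are also units
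$g_1,\ldots,g_n$ with $g_i^{-1}g_j\notin X$ whenever $i\ne j$.
\end{lem}

\Proof Products of algebraic elements span $A$, so for each of the
given subspaces we can choose such a product outside it. List the
factors of the chosen products one after another, and then repeat the
list backwards. Call the resulting sequence $a_1,\ldots,a_s$. Choose
monic $f_j\in\F[t]$ of degree at least $2$ with $f_j(a_j)=0$, and
define $q_j$ by (\ref{q}). The span of the coefficients of $t-a_j$
contains $1$ and $a_j$, and the same is true of $q_j(t)$. Hence, for
each of the polynomials
$$
G=(t_1-a_1)\cdots(t_s-a_s),\qquad H=q_s(t_s)\cdots q_1(t_1),
$$
the span of the coefficients contains all the chosen products. So $G$
and $H$ are nonzero modulo each of the subspaces. Therefore some
$\lambda\in\F^s$ satisfies $G(\lambda),H(\lambda)\notin X$ and
$\prod f_j(\lambda_j)\ne0$. Take $g=G(\lambda)$, whose inverse is
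$H(\lambda)/\prod f_j(\lambda_j)$.

For the second assertion, choose the $g_j$ one at a time, applying the
first to the union of the sets $g_iX$ and $Xg_i^{-1}$ with $i<j$. \qed

\begin{lem}\label{reduced}
If $A$ is semiprime then $A$ is reduced.
\end{lem}

\Proof Let $b^2=c^2=0$. In (\ref{law}) put $Y=1+\lambda b$ and
$g_i=1+\alpha_i\lambda c$, where $\alpha_1,\ldots,\alpha_n$ are
distinct scalars. We get
$$
\prod_{k=1}^m(1+\epsilon_k\lambda b)
\bigl(1+(\alpha_{i_{k+1}}-\alpha_{i_k})\lambda c\bigr)=1
\qquad(\lambda\in\F),
$$
and the coefficient of $\lambda^{2m}$ shows that $(bc)^m=0$.

Suppose that $a\neq0$ and $a^2=0$. Choose a prime ideal $P$ with
$a\notin P$. The subspace $\{v: ava\in P\}$ is proper, so Lemma
\ref{generic} gives a unit $g$ with $aga,\,ag^{-1}a\notin P$. Hence
$z=(aga)s(ag^{-1}a)\ne0$ for some $s\in A$. For any $r\in A$, the
elements $b=ara$ and $c=gasag^{-1}$ have square zero, and so
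$a(rz)^m=(bc)^ma=0$. Since $z\in Aa$, it follows that $(zr)^{m+1}=0$.

We finish with Levitzki's argument. Let $d\ge2$ be least such that
$v^d=0$ for all $v\in zA$, and pick $v\in zA$ with $v^{d-1}\ne0$. The
coefficient of $\lambda$ in $(v+\lambda v^{d-1}r)^d=0$ gives
$v^{d-1}rv^{d-1}=0$ for every $r\in A$. This is impossible in a
semiprime algebra. \qed

Now let $a$ be algebraic, and let $f$ and $q$ be as in (\ref{q}). Make
$A$ a left $A[t]$-module by letting $A$ act by left multiplication and
$t$ by right multiplication by $a$. Then $f(t)$ acts as zero, while
$t-a$ and $q(t)$ act as
$$
\delta(v)=va-av,\qquad \tau(v)=\sum_jc_j\sum_{k+l=j-1}a^kva^l .
$$
Thus $\delta\tau=0$; that is, the values of $\tau$ commute with $a$.

\begin{lem}\label{key}
If $A$ is reduced then $\tau(y\,\delta(x))=0$ for all $x,y\in A$.
\end{lem}

\Proof Write $\beta(y,x)=\tau(y\,\delta(x))$, a bilinear map. Let
$y,g_1,\ldots,g_n$ be units, and set $u_k=g_{i_k}^{-1}g_{i_{k+1}}$.
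Put $Y=(\lambda-a)^{-1}y(\lambda-a)$ in (\ref{law}) and multiply by
the central element $f(\lambda)^m$. Since infinitely many $\lambda$
are allowed, we obtain
$$
\prod_{k=1}^m q(t)\,y^{\epsilon_k}\,(t-a)\,u_k=f(t)^m
\qquad\mbox{in } A[t].
$$
Apply both sides to the element $1$ of the module $A$. If $c$ commutes
with $a$, then the $k$th factor sends $c$ to
$\beta(y^{\epsilon_k},u_k)\,c$, which again commutes with $a$.
Consequently,
\begin{equation}\label{prod}
\beta(y^{\epsilon_1},u_1)\cdots\beta(y^{\epsilon_m},u_m)=0 .
\end{equation}
In a reduced ring, $bc=0$ implies $cb=0$ and then $bAc=0$, because
$(cb)^2$ and $(brc)^2$ vanish. Hence every prime ideal contains one of
the factors in (\ref{prod}).

If $\beta\ne0$, choose a prime ideal $P$ that does not contain all its
values. By Lemma \ref{generic}, we can choose the $g_i$ so that no
$u_k$ lies in the proper subspace $\{x:\beta(A,x)\subseteq P\}$. The
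subspaces $\{v:\beta(v,u_k)\in P\}$ are then proper, so we can choose
$y$ with both $y$ and $y^{-1}$ outside all of them. Now no factor in
(\ref{prod}) lies in $P$, a contradiction. \qed

\begin{lem}\label{central}
If $A$ is reduced then every algebraic element $a$ is central.
\end{lem}

\Proof Suppose first that the minimal polynomial $f$ of $a$ has
distinct roots $\theta_1,\ldots,\theta_d$ in the algebraic closure
$\bar\F$. In $\bar A=A\otimes_\F\bar\F$ we have $1=e_1+\cdots+e_d$,
where the $e_i$ are idempotents with $ae_i=e_ia=\theta_ie_i$. Extending
$\tau$ linearly, we have
$$
e_i\tau(v)e_i=f'(\theta_i)\,e_ive_i\qquad(v\in\bar A).
$$
Let $x\in A$ and $z=\delta(x)$. By Lemma \ref{key}, $\tau$ vanishes on
$\bar Az$. As $f'(\theta_i)\neq0$, we get $e_i\bar Aze_i=0$ for all
$i$. In every term of
$$
z^d=\sum_{j_0,\ldots,j_d} e_{j_0}ze_{j_1}z\cdots ze_{j_d}
$$
two of the $d+1$ indices coincide. Hence $z^d=0$, so $z=0$, and $a$ is
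central. Since $\F[a]$ is reduced, it is a finite product of finite
extensions of $\F$. The proof is therefore complete if $\F$ is
perfect.

If $\F$ is imperfect of characteristic $p$, then some $a^{p^k}$ has a
separable minimal polynomial and so is central. By induction on $k$,
we may suppose that $a^p$ is central. Take $f=t^p-a^p=(t-a)^p$, so that
$\delta^p=0$ and $\tau=\delta^{p-1}$. If $\delta\ne0$, there is an $x$
such that $c=\delta(x)\ne0$ and $\delta(c)=0$. The Leibniz rule gives
$\tau(x^{p-1}\delta(x))=(p-1)!\,c^p\ne0$, contrary to Lemma \ref{key}.
\qed

The last ingredient is standard.

\begin{lem}\label{ext}
Let $R$ be an algebra over any field, and let $I$ be a locally
nilpotent ideal. If $R/I$ is locally finite then so is $R$.
\end{lem}

\Proof Any finite subset of $R$ lies in a finite-dimensional subspace
$W$, with $1\in W$, whose image in $R/I$ is a subalgebra. Then
$WW\subseteq W+U$ for some finite-dimensional $U\subseteq I$. The
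non-unital subalgebra $S$ generated by $WUW\subseteq I$ is
finite-dimensional and contains $U$. Since
$W(WUW)\subseteq WUW+U(UW)\subseteq S$, we have $WS\subseteq S$, and
likewise $SW\subseteq S$. So $W+S$ is a finite-dimensional subalgebra.
\qed

\noindent{\sl Proof of Theorem \ref{main}.}\ Units lift modulo the nil
ideal $\B(A)$, so $A/\B(A)$ is a semiprime, algebraically generated
GI-algebra. By Lemmas \ref{reduced} and \ref{central}, it is generated
by central algebraic elements. It is therefore commutative and locally
finite. Now apply Lemma \ref{ext} with $I=\B(A)$. \qed

\section{Applications to restricted enveloping algebras}

Let $L$ be a restricted Lie algebra in characteristic $p>0$. An element
$x\in L$ is algebraic if $x,x^{[p]},x^{[p]^2},\ldots$ are linearly
dependent, and $L$ is algebraically generated if such elements generate
it as a restricted Lie algebra. The following is Theorem \ref{JRS}
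without the assumption that the field is perfect.

\begin{thm}
Let $L$ be an algebraically generated restricted Lie algebra over an
infinite field. If $u(L)$ is a GI-algebra then it is locally finite.
\end{thm}

\Proof In $u(L)$ we have $x^{[p]}=x^p$, so the algebraic elements of
$L$ are algebraic in $u(L)$. The associative subalgebra they generate
is closed under commutators and $p$th powers. Hence it contains $L$
and equals $u(L)$. Thus Theorem \ref{main} applies. \qed

\section{Algebraic algebras with solvable or Engel units}

From now on $\F$ may be finite. We write $(x,y)=x^{-1}y^{-1}xy$. A
group, or an algebra, is bounded Engel if it satisfies an identity
$(x,y,\ldots,y)=1$, or $[x,y,\ldots,y]=0$, respectively.

Theorems 2.1 and 2.2 of \cite{JRS} are proved there by reduction to the
following results, in which $J$ is a Jacobson radical ring with adjoint
group $1+J$.
\begin{enumerate}
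\item[(a)] The group $1+J$ is solvable exactly when $J$ is Lie solvable
and has a finite chain of ideals $0=J_0\subseteq\cdots\subseteq J_l=J$
with each $J_i/J_{i-1}$ a sum of commutative ideals of $J/J_{i-1}$
\cite{AS2}.
\item[(b)] If $1+J$ is bounded Engel then so is $J$ \cite{AS1}.
\item[(c)] The group $1+J$ is nilpotent of class $c$ exactly when $J$
is Lie nilpotent of class $c$ \cite{Du}.
\item[(d)] The units of a bounded Engel ring form a bounded Engel group
\cite{RW}, and those of a Lie nilpotent ring form a nilpotent group
\cite{GL}.
\end{enumerate}
We quote the same results and simplify only the reduction. It no longer
needs Liu's theorem, the theorems of Zorn and Gruenberg on Engel groups,
or the lemma on nilpotent subgroups of finite-dimensional algebras used
in \cite{JRS}. Recall that $\J(A)$ is nil when $A$ is algebraic.

\begin{lem}\label{comm}
If $A$ is algebraic and $A^\times$ satisfies a group identity that
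fails in $\GL_2(\F)$, then $A/\J(A)$ is commutative.
\end{lem}

\Proof By Theorem \ref{main} we may assume that $\F$ is finite. Since
units lift, we may also assume that $\J(A)=0$. Suppose that $a\ne0$ and
$a^2=0$. The algebraic right ideal $aA$ is not nil, so it contains an
idempotent $e=ar\ne0$. Note that $ae=0$, and follow the usual
construction of matrix units. The elements $u=ea$ and $v=(1-e)re$
satisfy $u^2=v^2=0$, $uv=e$, $uvu=u$ and $vuv=v$. Thus $uv,u,v,vu$ span
a copy of $M_2(\F)$, and $\GL_2(\F)$ embeds in $A^\times$, which is
impossible. So $A$ is reduced. Each $\F[x]$ is then a finite product of
finite fields, whence $x^k=x$ for some $k=k(x)>1$. By Jacobson's theorem
\cite[\S12]{Lam}, a ring with this property is commutative. \qed

\begin{thm}[{\cite[Theorem 2.1]{JRS}}]
Suppose that $A$ is algebraic and $|\F|\ge4$. For $A^\times$ to be
solvable it is necessary and sufficient that $A$ be Lie solvable, that
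$A/\J(A)$ be commutative, and that $\J(A)$ have a chain as in {\rm (a)}.
\end{thm}

\Proof As $\GL_2(\F)$ is not solvable, Lemma \ref{comm} shows that
$A/\J(A)$ is commutative under either set of conditions. Then
$A^\times$ is solvable exactly when $1+\J(A)$ is, and $A$ is Lie
solvable exactly when $\J(A)$ is. Apply (a). \qed

\begin{thm}[{\cite[Theorem 2.2]{JRS}}]
Suppose that $A$ is algebraic and that $\F$ is perfect with $|\F|\ge3$.
\begin{enumerate}
\item If one of $A^\times$ and $A$ is bounded Engel then so is the
other. The set $\N(A)$ is then a locally nilpotent ideal, and
$A=\Z(A)+\N(A)$.
\item If $A^\times$ is nilpotent or $A$ is Lie nilpotent, then both
hold, with the same class.
\end{enumerate}
\end{thm}

\Proof By (d), we may assume throughout that $A^\times$ satisfies an
Engel identity, say with $\nu$ occurrences of $y$. This identity fails
in $\GL_2(\F)$, as one sees from $x=1+e_{12}$ and
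$y={\rm diag}(\alpha,1)$ with $\alpha\ne0,1$. Put $J=\J(A)$. By Lemma
\ref{comm}, $A/J$ is commutative, and hence $J=\N(A)$. By (b), $J$ is
bounded Engel. A nil algebra with a polynomial identity is locally
nilpotent \cite{Kap}, so $A$ is locally finite by Lemma \ref{ext}.

We claim that every $s$ with separable minimal polynomial is central.
Since $|\F|\ge3$, the product of fields $\F[s]$ is spanned by its units.
Let $u$ be one of them, and let $H$ be any finite-dimensional subalgebra
containing $s$. The map $\sigma(v)=u^{-1}vu$ on $H$ is diagonalizable
over $\bar\F$. The ideal $I=H\cap J$ is nilpotent, and
$(\sigma-1)H\subseteq I$. For $k\geq1$ and $v\in I^k$ we have
$$
(1+v,u)\equiv1+(\sigma-1)v\pmod{I^{k+1}},
$$
so the Engel identity gives $(\sigma-1)^\nu I^k\subseteq I^{k+1}$.
Thus $\sigma$ is also unipotent, and $\sigma=1$. The claim follows.

Over a perfect field, every algebraic element is the sum of such an $s$
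and a nilpotent element. Hence $A=\Z(A)+J$ and
$A^\times=\Z(A)^\times(1+J)$. Part 1 now follows from (b), and part 2
from (c). \qed

The example $M_2(\F_2)$ shows that the commutativity assertion of
Theorem \ref{main} fails over finite fields. Our argument leaves open
the remaining case of \cite[Problem 1.3]{JRS}.

\begin{prob}
Over a finite field, must an algebraically generated GI-algebra be
locally finite?
\end{prob}

\end{document}
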